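\documentclass[11pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\sfT}{\mathsf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bk}{\mathbf k}
\newcommand{\bsix}{\underline{\mathbf 6}}
\newcommand{\blambda}{\underline{\boldsymbol\lambda}}
\newcommand{\pq}{[\![q]\!]}
\newcommand{\Ovir}{\widehat{\mathcal O}^{\mathrm{vir}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coef}{Coef}
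\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The modularity of gauge origami]{The modularity of the gauge origami partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbesfeld--Kool--Lim defined Nekrasov's gauge origami partition function by means of Oh--Thomas virtual cycles, expressed it as a sum over tuples of partitions, and summed the series for two transverse planes of rank one. We carry out the sum over the instanton number for every rank vector. After a standard normalization, each coefficient of the expansion in the framing parameters is a finite sum of quotients of theta functions. It is a meromorphic Jacobi form of weight zero with explicit index and denominator. The key input is an elliptic exchange relation between the $qq$-characters of two planes meeting in a line. We also obtain quasimodularity of the cohomological partition function in all ranks, and a closed formula for folded instantons which proves an eta quotient identity predicted by Arbesfeld--Kool--Lim.
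\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generating series of equivariant $\chi_{-y}$-genera of the rank $r$ ADHM moduli spaces is the local model for Vafa--Witten theory. S-duality predicts that it is modular in the instanton counting variable $q$. The localization formula, which computes one power of $q$ at a time, does not show this. It becomes visible in the expansion in the framing parameters: using the refined topological vertex, Haghighat--Iqbal--Koz\c{c}az--Lockhart--Vafa \cite{HIKLV} wrote each coefficient of that expansion as a finite sum of quotients of theta functions.

Nekrasov's gauge origami theory \cite{Nek1,Nek2} replaces $\C^2$ by the union of the six coordinate planes in $\C^4$, taken with multiplicities $\vec r=(r_A)$. Arbesfeld--Kool--Lim \cite{AKL} constructed an Oh--Thomas virtual cycle \cite{OT} on the origami moduli space $M(\vec r,n)$. Their main theorem \cite[Thm.~1.1]{AKL} identifies the resulting partition function with Nekrasov's sum over tuples of partitions. They evaluate this sum for two transverse planes of rank one \cite[Thm.~1.2]{AKL}. For two planes of rank one meeting in a line, they find that a specialization agrees with an eta quotient modulo $q^5$. This raises two questions.
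\begin{enumerate}
\item Can the sum over the instanton number be carried out for every $\vec r$?
\item Is the result modular?
\end{enumerate}

We answer both questions affirmatively, for all rank vectors and without specializing any equivariant parameter. Our method does not use the topological vertex. It combines the global definition of the invariants in \cite{AKL} with the vertex operators of Kimura--Pestun and Kimura--Noshita \cite{KP,KN}.

\subsection{Modularity}

Let $\bsix$ be the set of two-element subsets of $\{1,2,3,4\}$, and let $\overline A$ be the complement of $A\in\bsix$. Let $T=Z(t_1t_2t_3t_4-1)\leq(\C^*)^4$ and $s_a=c_1(t_a)$, so that $\sum_a s_a=0$. For $A=\{a,b\}$, put $t_A=t_at_b$ and $s_A=s_as_b$. We choose square roots with $\prod_a t_a^{1/2}=1$, and denote by $\Bbbk$ the fraction field of $R=\C[t_1^{\pm1/2},t_2^{\pm1/2},t_3^{\pm1/2}]$. We write $\psi_n$ for the operation raising all variables to the $n$th power, and set
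\[
\Exp(f)=\exp\sum_{n\geq1}\frac{\psi_n(f)}{n},\qquad [x]=x^{\frac12}-x^{-\frac12},\qquad
\theta(x)=[x]\prod_{n\geq1}\frac{(1-q^nx)(1-q^n/x)}{(1-q^n)^2}.
\]

The K-theoretic origami partition function is
\[
\sfZ^K_{\vec r}=\frac{1}{\mathsf C^K_{\vec r}}\sum_{n\geq0}q^n\chi(M(\vec r,n),\Ovir),\qquad \mathsf C^K_{\vec r}=\chi(M(\vec r,0),\Ovir).
\]
Its cohomological analogue is denoted by $\sfZ_{\vec r}$. For one plane $A=\{a,b\}$ of rank one we write $\sfZ_A^K$ and $\sfZ_A$. These are known; for $c\in\overline A$ one has \cite[Ex.~2.24]{AKL}
\[
\sfZ_A^K=\Exp\Big(\frac{[t_at_c][t_bt_c]}{[t_a][t_b]}\frac{q}{1-q}\Big).
\]

List the planes in any order as $\bA=(A_1,\dots,A_r)$, where $A$ occurs $r_A$ times. Let $w_1,\dots,w_r$ be the corresponding framing parameters, and put
\[
y_i=w_it_{A_i}^{-1/2},\qquad Q_i=\frac{y_{i+1}}{y_i},\qquad
\kappa_{AB}=\frac{\prod_{e\notin A\cup B}[t_e]}{\prod_{a\in A\cap B}[t_a]}.
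\]
We divide by the rank one factors, multiply by the perturbative factor (which does not depend on $q$), and expand as a formal power series in the $Q_i$:
\begin{equation}\label{eq:Psi}
\Psi_{\bA}:=\frac{\sfZ^K_{\vec r}}{\prod_i\sfZ^K_{A_i}}\prod_{i<j}\Exp\Big(-\kappa_{A_iA_j}\frac{y_j}{y_i}\Big)
=\sum_{\bk\in\Z_{\geq0}^{r-1}}\Psi_{\bA,\bk}\,Q_1^{k_1}\cdots Q_{r-1}^{k_{r-1}}.
\end{equation}
The series $\Psi_{\bA,\bk}\in\Bbbk\pq$ involve all instanton numbers, and together they determine $\sfZ^K_{\vec r}$.

A \emph{theta quotient} is a finite product $\prod_j\theta(\chi_j)/\theta(\chi_j')$, where $\chi_j,\chi'_j$ are nontrivial characters of $T$. Its \emph{index} is the quadratic form $\iota=\sum_j\big(c_1(\chi_j)^2-c_1(\chi_j')^2\big)$ in the $s_a$. Put $q=e^{2\pi i\tau}$ and $t_a=e^{2\pi iz_a}$, with $\sum_a z_a=0$. A \emph{meromorphic Jacobi form} of weight $w$ and index $\iota$ is a meromorphic function satisfying
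\begin{align*}
f\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)&=(c\tau+d)^we^{\pi ic\,\iota(z)/(c\tau+d)}f(\tau,z),\\
f(\tau,z+m\tau+n)&=(-1)^{\iota(m)+\iota(n)}e^{-\pi i(\iota(m)\tau+2\iota(m,z))}f(\tau,z)
\end{align*}
for all matrices in $\mathrm{SL}(2,\Z)$ and all cocharacters $m,n$ of $T$. Here $\iota(z,z)=\iota(z)$ defines the associated symmetric bilinear form. It is a \emph{weak Jacobi form} if it is holomorphic and its expansion has no negative powers of $q$. Recall that $\theta(\chi)$ is a weak Jacobi form of weight $-1$ and index $c_1(\chi)^2$.

\begin{theorem}\label{thm:main}
Let $\bA$ and $\bk$ be arbitrary, and set $k_0=k_r=0$.
\begin{enumerate}
\item[(i)] The series $\Psi_{\bA,\bk}$ is a finite $\Z$-linear combination of theta quotients of index
\[
\iota_{\bA,\bk}=\sum_{i=1}^r\Big((k_{i-1}-k_i)^2s_{A_i}-(k_{i-1}+k_i)s_{\overline{A_i}}\Big).
\]
In particular, it is a meromorphic Jacobi form of weight $0$ and index $\iota_{\bA,\bk}$.
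\item[(ii)] The product
\[
\Psi_{\bA,\bk}\cdot\prod_{i=1}^{r-1}\prod_{a\in A_i}\prod_{n=1}^{k_i}\theta(t_a^n)
\]
is a weak Jacobi form of weight $-2\sum_ik_i$.
\end{enumerate}
\end{theorem}

The proof of (i) is a finite algorithm which produces the theta quotients. We do not claim a product formula for general $\bA$. When all $A_i$ are equal, an expansion of the form (i) is the M-string formula of \cite{HIKLV}. The new content of the theorem lies in configurations of several planes.

For the cohomological statement, put $u_i=c_1(y_i)$. Substituting $t_a=e^{s_a}$, write $\kappa_{A_iA_j}=\sum_{g\geq0}\kappa_{ij}^{(2g)}$, with $\kappa^{(2g)}_{ij}\in\C(s)$ homogeneous of degree $2g$. Expand
\[
\Xi:=\frac{\sfZ_{\vec r}}{\prod_i\sfZ_{A_i}}\prod_{i<j}\exp\Big(-\sum_{g\geq1}\frac{(2g-1)!\,\kappa^{(2g)}_{ij}}{(u_i-u_j)^{2g}}\Big)=\sum_{n\geq0}\Xi_n
\]
for small $s$ and fixed $u$, where $\Xi_n$ is homogeneous of degree $n$ in $s$. Let $\mathrm{QM}_n\subset\C[E_2,E_4,E_6]$ be the space of quasimodular forms of weight $n$.

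\begin{corollary}\label{cor:coh}
For every $\vec r$, we have $\Xi_n\in\C(s,u)\otimes\mathrm{QM}_n$ and
\[
\Big(24\frac{\partial}{\partial E_2}-\sum_{i=1}^rs_{A_i}\frac{\partial^2}{\partial u_i^2}\Big)\Big(\Xi\cdot\prod_{i<j}(u_i-u_j)^{\kappa^{(0)}_{ij}}\Big)=0.
\]
\end{corollary}

For a single plane, this is the modular anomaly equation of the physics literature; see for example \cite{BFGLP}. For folded instantons of rank $(1,1)$, each coefficient in \eqref{eq:Psi} is a single theta quotient.

\begin{theorem}\label{thm:folded}
For $r_{12}=r_{13}=1$ and $r_A=0$ otherwise, we have
\[
\sfZ^K_{\vec r}=\sfZ^K_{12}\,\sfZ^K_{13}\,\Exp\Big(\frac{[t_4]}{[t_1]}Q_1\Big)\sum_{k\geq0}Q_1^k\prod_{i=1}^k\frac{\theta(t_1^{i-1}/t_4)}{\theta(t_1^i)}.
\]
Moreover, for $s_1=s_2=s_3$ and $c_1(w_1)=c_1(w_2)$, we have
\[
\sfZ_{\vec r}=\prod_{n\geq1}(1-q^n)^{-8}\cdot\frac{\eta(q^4)^2}{\eta(q^2)\eta(q)^6}.
\]
\end{theorem}

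The second identity was checked modulo $q^5$, and predicted to all orders, in \cite[Ex.~2.29]{AKL}. A closed formula for three planes is given in Example \ref{ex:path}.

\subsection{Exchange relations}

The series $\Psi_{\bA}$ is a vacuum expectation value of operators $\sfT_A$, called $qq$-characters, which act on a Fock space $\bigoplus_{k\geq 0}\cF_k$ \cite{KN}. We recall them in Section \ref{sec:vertex}, and write $\sfT_A^{h,l}\colon\cF_l\to\cF_h$ for their components. Kimura--Noshita showed that $\sfT_A$ and $\sfT_{\overline A}$ anticommute up to a shift \cite[Thm.~6.17]{KN}, and left the complete set of quadratic relations open. We find the relations for planes meeting in a line.

For $d\geq0$ and a character $\nu$ of $T$, let $\mathcal S_{d,\nu}$ be the $\Bbbk\pq$-span of the products
\[
S_\xi(x)=\prod_{i=1}^d\theta(x/\xi_i),
\]
where $\xi_1,\dots,\xi_d$ are characters of $T$ with product $\nu$.

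\begin{theorem}\label{thm:exchange}
Let $\{a,b,c,e\}=\{1,2,3,4\}$, $A=\{a,b\}$ and $B=\{a,c\}$. For $h,l\geq0$, put
\[
d=h+l,\qquad \nu=t_a^{\binom d2}t_b^{-l}t_c^{-h},\qquad C_k=\prod_{i=1}^k\frac{\theta(t_a^{i-d}t_bt_c)}{\theta(t_a^i)}.
\]
There is a matrix $S(x)$ with entries in $\mathcal S_{d,\nu}$ such that, for all $k\geq0$,
\begin{equation}\label{eq:exchange}
\sfT_A^{h,k}\sfT_B^{k,l}=C_k\,S(t_a^k),\qquad \sfT_B^{h,k}\sfT_A^{k,l}=(-1)^dC_k\,S(t_et_a^{d-k}).
\end{equation}
\end{theorem}

The proof has three steps. First, we locate the poles of the invariants in the framing parameters, by an algebraic version of Nekrasov's compactness theorem \cite{Nek1}. Second, we compute the residues by moving a row from one partition to the other. A bijection of this kind was used by Grekov--Nekrasov \cite[App.~A]{GN} to prove bilinear identities. The result is a recursion of Zamolodchikov type, analogous to that of \cite{Pog,FL} for one plane. Third, we solve the recursion in theta functions.

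Interpolation in $x$ turns \eqref{eq:exchange} into linear relations whose coefficients are theta quotients. These say nothing directly about $\sfT_A\sfT_A$. We get around this by using the transverse plane to construct bases of the Fock space, which allow us to trade one plane for another.

\section{Exchange relations}

\subsection{Poles of the invariants}

We recall what we need from \cite{AKL}. Let $V=\C^n$. The scheme $M=M(\vec r,n)$ is a GIT quotient by $\mathrm{GL}(V)$ of the affine scheme $\mathcal Z$ of linear maps $B_a\colon V\to V$, $I_A\colon\C^{r_A}\to V$, $J_A\colon V\to\C^{r_A}$ satisfying
\begin{equation}\label{eq:ADHM}
[B_a,B_b]+I_AJ_A=0,\qquad J_{\overline A}I_A=0,\qquad B_cI_A=0,\qquad J_AB_c=0
\end{equation}
for all $A=\{a<b\}$ and $c\in\overline A$. In particular, $M$ is projective over the spectrum of $\mathcal I=\C[\mathcal Z]^{\mathrm{GL}(V)}$. Let $I_i\in V$ and $J_i\in V^*$ be the column of $I_{A_i}$ and the row of $J_{A_i}$ belonging to $w_i$. The torus $\TT=T\times(\C^*)^r$ scales $B_a$, $I_i$, $J_i$ by $t_a^{-1}$, $w_i^{-1}$, $t_{A_i}^{-1}w_i$ respectively.

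The fixed points are indexed by tuples of partitions $\blambda=(\lambda^{(1)},\dots,\lambda^{(r)})$ of total size $n$. For $A=\{a<b\}$ and a partition $\lambda\subset\Z^2_{\geq0}$, put $K_{A,\lambda}=\sum_{(i,j)\in\lambda}t_a^it_b^j$. The tautological bundle has character $K=\sum_iK_i$ at $\blambda$, where $K_i=w_iK_{A_i,\lambda^{(i)}}$. Put
\[
P_a=1-t_a,\quad P_A=P_aP_b,\quad P=P_1P_2P_3P_4,\quad N_A=\sum_{A_i=A}w_i,\quad K_A=\sum_{A_i=A}K_i.
\]
We write $\chi^*$ for the dual of a virtual character and extend $[-]$ multiplicatively, so that $[\chi^*]=(-1)^{\rk\chi}[\chi]$. With $\bsix$ ordered lexicographically, Nekrasov's character is
\begin{align*}
\mathsf v_{\blambda}&=\sum_A\Big(P_{\min\overline A}\,U_A+P_{\overline A}N_A\sum_{B\neq A}K_B^*\Big)-P\sum_{A<B}K_AK_B^*,\\
U_A&=N_AK_A^*+t_AN_A^*K_A-P_AK_AK_A^*.
\end{align*}

\begin{theorem}[Arbesfeld--Kool--Lim]\label{thm:AKL}
The class $\Ovir$ is a monomial in the $t_a^{1/2},w_i^{1/2}$ times a class in the non-localized group $K_0^{\TT}(M)$. The contribution of $\blambda$ to the localization formula for $\chi(M,\Ovir)$ is $\mathsf C^K_{\vec r}[-\mathsf v_{\blambda}]$, and $\mathsf C^K_{\vec r}=\prod_{A\not\ni4}[N_A^*N_{\overline A}\,t_{\overline A}^{-1}]$.
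\end{theorem}

These statements are \cite[Prop.~2.23]{AKL} and \cite[Thm.~1.1]{AKL}, the latter in the form proved in \cite[Sect.~2.6]{AKL}. The individual terms $[-\mathsf v_{\blambda}]$ have many poles in the framing parameters. Most of them cancel in the sum.

\begin{proposition}\label{prop:poles}
Let $\alpha$ be a virtual $\TT$-equivariant vector bundle on $M$. As a function of the $w_i\in\Bbbk^*$, the sum $\mathsf C^K_{\vec r}\sum_{|\blambda|=n}[-\mathsf v_{\blambda}]\,\alpha|_{\blambda}$ has at most simple poles. They lie on the divisors
\begin{equation}\label{eq:divisors}
\frac{w_j}{w_i}=t_{A_j}\prod_{a\in A_i\cap A_j}t_a^{m_a},\qquad i\neq j,\quad A_i\cap A_j\neq\varnothing,\quad m_a\geq0.
\end{equation}
\end{proposition}

\begin{proof}
By \cite{LP}, the graded ring $\mathcal I$ is generated by the functions $\operatorname{tr}(\mathsf m)$ and $J_j\mathsf mI_i$, where $\mathsf m$ is a monomial in the $B_a$. Let $\mathcal I_+$ be its ideal of positive degree elements. By the first equation in \eqref{eq:ADHM}, interchanging two adjacent letters of $\mathsf m$ changes $J_j\mathsf mI_i$ by an element of $\mathcal I_+^2$. If $\mathsf m$ contains a letter $B_c$ with $c\notin A_i\cap A_j$, we move it next to $I_i$ or $J_j$ and find $J_j\mathsf mI_i\in\mathcal I_+^2$. Also $J_jI_i=0$ if $A_i\cap A_j=\varnothing$. Hence $\mathcal I$ is generated by finitely many traces and finitely many of the functions
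\[
J_j\Big(\prod_{a\in A_i\cap A_j}B_a^{m_a}\Big)I_i,\qquad A_i\cap A_j\neq\varnothing,
\]
with the factors in a fixed order. These generators are $\TT$-eigenfunctions. The characters which involve the framing parameters cut out the divisors \eqref{eq:divisors}. No divisor is obtained twice, because $|A_i\cup A_j|\leq3$ and any three of the $t_a$ are independent.

Let $f_1,\dots,f_N$ be the generators whose characters $\chi_1,\dots,\chi_N$ are nontrivial, and let $Y\subset M$ be their common zero locus. The image of $Y$ in $\operatorname{Spec}\mathcal I$ is pointwise fixed by $\TT$. By Borel's fixed point theorem, each of its points is the image of a point of the finite set $M^\TT$. So the image is finite and $Y$ is proper. The Koszul complex of $f_1,\dots,f_N$ is exact away from $Y$. Thus $\prod_p(1-\chi_p)$ times any class in $K_0^\TT(M)$ is pushed forward from $Y$, and its Euler characteristic is a Laurent polynomial. Now apply Theorem \ref{thm:AKL} to $\Ovir\otimes\alpha$.
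\end{proof}

\subsection{Vertex operators}\label{sec:vertex}

In rank one, $U_A$ is the cotangent character of the Hilbert scheme at a partition $\lambda$. It is a sum of $2|\lambda|$ nontrivial monomials in the $t_a$, $a\in A$. Write $\overline A=\{c,e\}$ and put $m_A(\lambda)=[-P_cU_A]$. Since $U_A^*=t_A^{-1}U_A$, we have $(t_cU_A)^*=t_eU_A$. So $m_A(\lambda)$ does not depend on the choice of $c\in\overline A$.

In arbitrary rank, we claim that the expansion of $[-\mathsf v_{\blambda}]$ in the $Q_i$ is
\begin{equation}\label{eq:factor}
[-\mathsf v_{\blambda}]=\prod_im_{A_i}(\lambda^{(i)})\prod_{i<j}\Exp(\mathsf v_{ij}),\qquad
\mathsf v_{ij}=P^*_{\overline{A_i}}w_i^{-1}K_j+P_{\overline{A_j}}w_jK_i^*-PK_i^*K_j.
\end{equation}
Indeed, the part of $\mathsf v_{\blambda}$ proportional to $w_i/w_j$ has rank zero, so we may replace it by its dual. The part proportional to $w_j/w_i$ then becomes $\mathsf v_{ij}$. For $A_i\neq A_j$ this follows from $P^*=P$. For $A_i=A_j=A$ it follows from $(P_cU_A)^*=-t_eP_cU_A$ and $t_AP_{\overline A}=P^*_{\overline A}$. Finally, $\mathsf v_{ij}$ has rank zero and trivial determinant, so $[-\mathsf v_{ij}]=\Exp(\mathsf v_{ij})$.

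Let $\cF_k$ be the degree $k$ part of $\Bbbk\pq[p_1,p_2,\dots]$, where $\deg p_n=n$. It is zero for $k<0$. Matrices are taken with respect to the monomials in the $p_n$. The operators
\[
\Gamma(X)=\exp\Big(\sum_{n\geq1}\frac{\psi_n(X)}{n}p_n\Big)\exp\Big(-\sum_{n\geq1}\psi_n\Big(\frac{X^*}{P}\Big)\frac{\partial}{\partial p_n}\Big)
\]
satisfy $\Gamma(X)\Gamma(X')=\Exp(-X^*X'/P)\,\Gamma(X+X')$. Following \cite{KP,KN}, up to normalization, we put $X_{A,\lambda}=t_A^{1/2}(P_{\overline A}-PK_{A,\lambda})$ and
\[
\sfT_A(y)=\frac1{\sfZ^K_A}\sum_\lambda q^{|\lambda|}m_A(\lambda)\,\Gamma(yX_{A,\lambda})=\sum_{h,l}y^{h-l}\,\sfT_A^{h,l},\qquad \sfT_A^{h,l}\colon\cF_l\to\cF_h.
\]
Note that $\sfT_A^{0,0}=1$, and that permuting $t_1,\dots,t_4$ permutes the operators $\sfT_A$. For $X_i=y_iX_{A_i,\lambda^{(i)}}=P_{\overline{A_i}}w_i-PK_i$, we have $X_i^*X_j/P=\kappa_{A_iA_j}y_j/y_i-\mathsf v_{ij}$. Hence Theorem \ref{thm:AKL} and \eqref{eq:factor} give
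\begin{equation}\label{eq:vev}
\Psi_{\bA,\bk}=\sfT_{A_1}^{0,k_1}\sfT_{A_2}^{k_1,k_2}\cdots\sfT_{A_r}^{k_{r-1},0}.
\end{equation}

Now take $\bA=(A,B)$ and $Q=y_2/y_1$. Fix $h,l\geq0$ and put $d=h+l$. The component $\cF_l\to\cF_h$ of
\begin{equation}\label{eq:G}
\frac{1}{\sfZ^K_A\sfZ^K_B}\sum_{\lambda,\mu}q^{|\lambda|+|\mu|}[-\mathsf v_{(\lambda,\mu)}]\,\Gamma(X_1+X_2)
\end{equation}
has the form $y_1^hy_2^{-l}g(Q)$, for a matrix $g$ over $\Bbbk(Q)\pq$. Applying \eqref{eq:factor} to both orderings of the planes, we see that the $q$-coefficients of $g$ are regular at $0$ and $O(Q^d)$ at $\infty$. Their expansions at these two points are given by
\begin{equation}\label{eq:twopoint}
\begin{split}
\sum_k\sfT_A^{h,k}\sfT_B^{k,l}\,Q^k&=\Exp(-\kappa_{AB}Q)\,g(Q),\\
\sum_k\sfT_B^{h,k}\sfT_A^{k,l}\,Q^{-k}&=\Exp(-\kappa_{AB}/Q)\,Q^{-d}g(Q).
\end{split}
\end{equation}
The entries of $\Gamma(X_1+X_2)$ are polynomials in the $\psi_n(K)$ and $\psi_n(K^*)$, with coefficients in $\Bbbk[y_1^{\pm1},y_2^{\pm1}]$ independent of $\lambda,\mu$. They are therefore tautological insertions, and Proposition \ref{prop:poles} applies to $g$. This gives a short proof of the relation of Kimura--Noshita, in the form we need.

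\begin{proposition}\label{prop:crossed}
For all integers $k,k'$ with $k+k'=h+l+1$, we have
\[
\sfT_A^{h,k}\sfT_{\overline A}^{k,l}=-\sfT_{\overline A}^{h,k'}\sfT_A^{k',l}.
\]
\end{proposition}

\begin{proof}
For $B=\overline A$ we have $\mathsf C^K_{\vec r}=\pm[Q]$, and there are no divisors \eqref{eq:divisors}. So $(1-Q)g$ is a polynomial in $Q$. As $\kappa_{AB}=1$, the two series in \eqref{eq:twopoint} are $(1-Q)g$ and $-Q^{-d-1}(1-Q)g$.
\end{proof}

The case $h=l=0$ gives $\Psi_{(A,\overline A)}=1-Q$, which is \cite[Thm.~1.2]{AKL}.

\subsection{Folded instantons}

In this section and the next, $A=\{1,2\}$ and $B=\{1,3\}$. We put
\[
t=t_1,\qquad\beta=(t_2t_3)^{\frac12},\qquad\gamma=t_2^ht_3^l,\qquad
\rho_m=(-1)^m\frac{\prod_{i=1-m}^m[\beta^2t^i]}{\prod_{i=1}^m[t^i]\prod_{i=1}^{m-1}[t^i]}.
\]
All residues are taken with respect to $dQ/Q$.

\begin{proposition}\label{prop:residue}
Every entry $g$ of the matrix in \eqref{eq:twopoint} has the following properties.
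\begin{enumerate}
\item[(G1)] Its $q$-coefficients are $O(Q^d)$ at $\infty$. Their other poles are simple and lie among the points $(\beta t^m)^{\pm1}$, $m\geq1$.
\item[(G2)] $g(\beta)=\gamma\,g(1/\beta)$.
\item[(G3)] $\Res_{Q=(\beta t^m)^\varepsilon}g=\varepsilon\gamma^\varepsilon q^m\rho_m\,g\big((t^m/\beta)^\varepsilon\big)$ for all $m\geq1$ and $\varepsilon=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta=w_2/w_1=Q(t_3/t_2)^{1/2}$. The points $Q=\beta t^m$ and $Q=t^m/\beta$ correspond to $\zeta=t^mt_3$ and $\zeta=t^m/t_2$. Since $\mathsf C^K_{\vec r}=1$, property (G1) follows from Proposition \ref{prop:poles}.

We eliminate $t_4$ and place the rows of both partitions along the first axis. Thus $K_1=w_1\sum_{j\geq1}t_2^{j-1}L_{\lambda_j}$ and $K_2=w_2\sum_{j\geq1}t_3^{j-1}L_{\mu_j}$, where $L_n=1+t+\dots+t^{n-1}$. Put
\[
P'=P_1P_2P_3,\quad N=P_3w_1+P_2w_2,\quad Y=N-P'K,\quad \mathsf u_{\lambda,\mu}=\frac{NN^*-YY^*}{P'^*}.
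\]
Then $X_1+X_2=P_4Y$. Expanding, we find
\begin{align*}
\mathsf u_{\lambda,\mu}&=P_3U_A+P_2U_B+\zeta H-t_1t_2t_3(\zeta H)^*,\\
\zeta H&=P_2w_2K_1^*+t_1t_2P_3w_1^{-1}K_2-P'K_1^*K_2.
\end{align*}
As $H$ has rank zero and $P_4\zeta H=\mathsf v_{12}$, we have $[-\mathsf v_{(\lambda,\mu)}]=[-\mathsf u_{\lambda,\mu}]$.

The Laurent polynomial $H$ has degree at most $1$ in $t_2$ and contains no negative powers of $t_3$. Its coefficient of $t_2^1t_3^0$ is
\[
tL_{\mu_1}-t^{\mu_1}L^*_{\lambda_1}=\sum_{i=1}^{\mu_1}t^i-\sum_{i=\mu_1-\lambda_1+1}^{\mu_1}t^i.
\]
The monomials of $\mathsf u_{\lambda,\mu}$ which become trivial at $\zeta=\zeta_0$ come from the monomials $1/\zeta_0$ and $t_1t_2t_3/\zeta_0$ of $H$. We deduce the following.
\begin{itemize}
\item At $\zeta=t^mt_3$ with $m\geq1$, no monomial becomes trivial unless $\lambda_1\geq\mu_1+m$. In that case exactly one does, namely $t^mt_3/\zeta$, and it has coefficient $+1$.
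\item At $\zeta=t_3$, no monomial becomes trivial if $\lambda_1\geq\mu_1$. Otherwise $[-\mathsf u_{\lambda,\mu}]$ vanishes.
\item At $\zeta=t^m/t_2$ with $m\geq0$, no monomial becomes trivial if $\lambda_1\leq\mu_1+m$. Otherwise $[-\mathsf u_{\lambda,\mu}]$ vanishes.
\end{itemize}

Fix $m\geq0$ and set $w_2=t^mt_3w_1$. The assignment
\[
\tilde\lambda=(\lambda_2,\lambda_3,\dots),\qquad\tilde\mu=(\lambda_1-m,\mu_1,\mu_2,\dots)
\]
is a bijection from the pairs with $\lambda_1\geq\mu_1+m$ to the pairs with $\tilde\lambda_1\leq\tilde\mu_1+m$. It lowers the total size by $m$. Give the new pair the framing parameters $\tilde w_1=t_2w_1$ and $\tilde w_2=w_2/t_3$, so that $\tilde\zeta=t^m/t_2$. Then $\tilde K=K-w_1L_m$ and $\tilde N=N-P'w_1L_m$, hence $\tilde Y=Y$. So the operator $\Gamma(X_1+X_2)$ is unchanged. Moreover, $\mathsf u_{\lambda,\mu}(w)-\mathsf u_{\tilde\lambda,\tilde\mu}(\tilde w)$ is independent of the pair, and therefore
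\[
\mathsf u_{\lambda,\mu}(w)=\mathsf u_{\tilde\lambda,\tilde\mu}(\tilde w)+\mathsf u_{(m),\varnothing}(w).
\]
The prefactor $y_1^hy_2^{-l}$ is multiplied by $\gamma$ when $w$ is replaced by $\tilde w$. Summing over all pairs in \eqref{eq:G}, we obtain (G2) for $m=0$. For $m\geq1$ we obtain (G3) with $\varepsilon=1$, with $\rho_m$ replaced by the residue of $[-\mathsf u_{(m),\varnothing}]$.

For $\lambda=(m)$ and $\mu=\varnothing$, we have $U_A=\sum_{i=1}^m(t^i+t_2t^{1-i})$ and $H=P_2L_m^*$. Writing $\zeta=\chi t^mt_3$, we get
\[
[-\mathsf u_{(m),\varnothing}]=\prod_{i=1}^m\frac{[t_3t^i][\beta^2t^{1-i}]}{[t^i][t_2t^{1-i}]}\cdot\frac{[\chi\beta^2t^i][\chi t^{i-1}/t_2]}{[\chi t_3t^i][\chi t^{i-1}]}.
\]
Its residue at $\chi=1$ is $\rho_m$. The case $\varepsilon=-1$ follows because \eqref{eq:G} is invariant under interchanging $(t_2,y_1)$ with $(t_3,y_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exchange}}

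We now find all solutions of (G1)--(G3). Put $(z)_n=\prod_{i=0}^{n-1}(1-zt^i)$ and $(z)_{-n}=1/(zt^{-n})_n$ for $n\geq0$. The $t$-binomial theorem gives
\begin{align*}
E(Q)&:=\Exp(-\kappa_{AB}Q)=\Exp\Big(\frac{\beta^{-1}-t\beta}{1-t}Q\Big)=\sum_{k\geq0}c_kQ^k,\qquad c_k=\prod_{i=1}^k\frac{[\beta^2t^i]}{[t^i]},\\
F(z)&:=\Exp\Big(\frac{1-\beta^{-2}}{1-t}z\Big)=\sum_{i\geq0}\frac{(\beta^{-2})_i}{(t)_i}z^i.
\end{align*}
Let $\mathcal P=x^{d/2}\Bbbk[x^{\pm1}]$, $D(x)=\prod_{i=0}^{d-1}[\beta^2xt^{-i}]$ and $x_0=t^dt_4=t^{d-1}\beta^{-2}$. For $\sigma\in\mathcal P$, define
\[
\cL\sigma(Q)=\frac1{E(Q)}\sum_{k\geq0}c_k\frac{\sigma(t^k)}{D(t^k)}Q^k,\qquad\sigma^\vee(x)=(-1)^d\sigma(x_0/x).
\]
We also define Laurent series in $x$ and in $1/x$, respectively, by
\[
\Phi_0(\sigma)=F(t\beta^2x)\frac{\sigma(x)}{D(x)},\qquad\Phi_\infty(\sigma)=F(1/x)\frac{\sigma(x)}{D(x)}.
\]

\begin{lemma}\label{lem:L}
The series $\cL\sigma$ is a rational function satisfying {\rm(G1)}, and $\cL\sigma(Q)=Q^d\,\cL\sigma^\vee(1/Q)$. With $a_m=(t^{-m})_m/(\beta^2t^{1-m})_m$, we have
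\begin{align*}
\cL\sigma(\beta t^{-m})&=a_m\Coef_{x^m}\Phi_0(\sigma)&&(m\geq0),\\
\cL\sigma(1/\beta)&=\Coef_{x^0}\Phi_\infty(\sigma),\\
\Res_{Q=t^{-m}/\beta}\cL\sigma&=-\rho_ma_m\Coef_{x^m}\Phi_\infty(\sigma)&&(m\geq1).
\end{align*}
\end{lemma}

\begin{proof}
For $0\leq j\leq d$, let $\sigma_j=\prod_{i=0}^{j-1}[xt^{-i}]\prod_{i=j}^{d-1}[\beta^2xt^{-i}]$. Evaluation at $1,t,\dots,t^d$ shows that these form a basis of $x^{-d/2}\Bbbk[x]_{\leq d}$. So it suffices to treat $\sigma=x^n\sigma_j$ with $n\in\Z$. We have $c_k\sigma_j(t^k)/D(t^k)=c_{k-j}$, read as $0$ for $k<j$. Hence
\begin{equation}\label{eq:L}
\cL(x^n\sigma_j)=(t^nQ)^j\frac{E(t^nQ)}{E(Q)}=(t^nQ)^je_n(Q),\qquad e_n(Q):=\frac{(Q/\beta)_n}{(t\beta Q)_n}.
\end{equation}
This satisfies (G1). The reflection formula follows from $\sigma_j^\vee=\sigma_{d-j}$ and $e_{-n}(1/Q)=(t\beta^2)^ne_n(Q)$.

From $F(tz)/F(z)=(1-z)/(1-\beta^{-2}z)$ we get
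\[
\Phi_0(x^n\sigma_j)=\beta^jx^nF(t^{1-j}\beta^2x),\qquad\Phi_\infty(x^n\sigma_j)=\beta^{-j}x^nF(t^j/x).
\]
Next, $e_n(Q)=e_m(Q)e_{n-m}(t^mQ)$. For all $i\in\Z$ we have
\[
e_{-i}(\beta)=(t\beta^2)^i\Coef_{z^i}F,\qquad e_i(1/\beta)=\Coef_{z^i}F.
\]
The three formulae now follow from \eqref{eq:L}, from $e_m(\beta t^{-m})=a_m$, and from
\[
-\frac{1}{a_m}\Res_{Q=t^{-m}/\beta}e_m=\frac{\prod_{i=1}^m(1-\beta^{-2}t^{-i})(1-\beta^2t^{1-i})}{\prod_{i=1}^{m-1}(1-t^{-i})\prod_{i=1}^m(1-t^{-i})}=\rho_m.\qedhere
\]
\end{proof}

For any $d$-tuple $\xi$ of characters of $T$, define an element of $\mathcal P\pq$ by
\begin{equation}\label{eq:sigma}
\sigma_\xi=D(1)S_\xi(x)\Exp\Big(\frac q{1-q}\big(\phi_+(x-1)+\phi_-(x^{-1}-1)\big)\Big),
\end{equation}
where
\[
\phi_+=\frac{\beta^2t^{1-d}-t}{1-t},\qquad\phi_-=x_0\phi_+=\frac{1-\beta^{-2}t^d}{1-t}.
\]
Let $g_\xi=\cL\sigma_\xi$, where $\cL$ is applied to each $q$-coefficient.

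\begin{lemma}\label{lem:solutions}
The series $g_\xi$ satisfies {\rm(G1)--(G3)}, with $\gamma$ replaced by $\gamma_\xi=\beta^{2d}t^{-\binom d2}\prod_i\xi_i$. Its expansions at $0$ and $\infty$ are given by
\begin{align*}
E(Q)g_\xi(Q)&=\sum_{k\geq 0}C_kS_\xi(t^k)Q^k,\\
E(1/Q)Q^{-d}g_\xi(Q)&=(-1)^d\sum_{k\geq 0}C_kS_\xi(x_0t^{-k})Q^{-k}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\theta(x)=[x]\Exp\big(\frac q{1-q}(2-x-x^{-1})\big)$. Summing geometric series shows that the plethystic exponential in \eqref{eq:sigma} equals $C_k/(C_k|_{q=0})$ at $x=t^k$. Also $C_k|_{q=0}=c_kD(1)/D(t^k)$. This gives the first expansion. The same exponential is invariant under $x\mapsto x_0/x$, so $\sigma_\xi^\vee=\sigma_{\xi'}$ with $\xi_i'=x_0/\xi_i$. Hence
\begin{equation}\label{eq:reflect}
g_\xi(Q)=Q^dg_{\xi'}(1/Q),\qquad\gamma_{\xi'}=\beta^{2d}/\gamma_\xi,
\end{equation}
which gives the second expansion.

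Put $f_\pm=\phi_\pm-\sum_i\xi_i^{\mp1}$. Expanding the brackets at $x=0$ and at $x=\infty$, we find
\[
\Phi_0\Big(\prod_i[x/\xi_i]\Big)=\gamma_\xi^{\frac12}\Exp(f_+x),\qquad\Phi_\infty\Big(\prod_i[x/\xi_i]\Big)=\gamma_\xi^{-\frac12}\Exp(f_-/x).
\]
On the other hand, $\sigma_\xi=\mathsf c\prod_i[x/\xi_i]\cdot\Exp\big(\frac q{1-q}(f_+x+f_-/x)\big)$ for some $\mathsf c\in\Bbbk\pq$. Therefore
\[
\Phi_0(\sigma_\xi)=\mathsf c\,\gamma_\xi^{\frac12}\Exp\Big(\frac{f_+x+qf_-/x}{1-q}\Big),\qquad
\Phi_\infty(\sigma_\xi)=\mathsf c\,\gamma_\xi^{-\frac12}\Exp\Big(\frac{qf_+x+f_-/x}{1-q}\Big).
\]
The second exponential is obtained from the first by $x\mapsto qx$, so
\[
\Coef_{x^m}\Phi_\infty(\sigma_\xi)=\gamma_\xi^{-1}q^m\Coef_{x^m}\Phi_0(\sigma_\xi).
\]
By Lemma \ref{lem:L}, this gives (G2), as well as (G3) for $\varepsilon=-1$. The case $\varepsilon=1$ follows from the case $\varepsilon=-1$ for $\xi'$, by \eqref{eq:reflect}.
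\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
By symmetry, we may take $(a,b,c,e)=(1,2,3,4)$. Let $\mathcal G\subset\Bbbk(Q)\pq$ be the $\Bbbk\pq$-module of solutions of (G1)--(G3). The $q^0$-coefficient of a solution has no finite poles, so it lies in
\[
\mathcal G_0=\{f\in\Bbbk[Q]_{\leq d}:f(\beta)=\gamma f(1/\beta)\}.
\]
This space has dimension $\max(d,1)$.

If $\prod_i\xi_i=\nu$, then $\gamma_\xi=\gamma$, so $g_\xi\in\mathcal G$. We claim that the $q^0$-coefficients of finitely many such $g_\xi$ span $\mathcal G_0$. This is clear for $d=0$. For $d\geq1$, choose distinct characters $x_1,\dots,x_d$ whose product is not $\nu$. For each $i$, let $\xi$ consist of the $x_j$ with $j\neq i$ together with $\nu/\prod_{j\neq i}x_j$. Then $S_\xi|_{q=0}$ vanishes at $x_j$ precisely when $j\neq i$. So these $d$ functions are linearly independent, and the claim follows because $\cL$ is injective.

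Given $g\in\mathcal G$, we subtract a $\Bbbk$-linear combination of these $g_\xi$ to remove its $q^0$-coefficient, divide by $q$, and repeat. Thus they generate $\mathcal G$. The theorem follows from Proposition \ref{prop:residue}, Lemma \ref{lem:solutions} and \eqref{eq:twopoint}.
\end{proof}

\subsection{Closed formulae}

\begin{proof}[Proof of Theorem \ref{thm:folded}]
Take $h=l=0$ in Theorem \ref{thm:exchange}. Then $S$ is constant, and $k=0$ shows that $S=1$. By \eqref{eq:vev} we get $\Psi_{(12,13),k}=C_k$, which is the first formula.

Equivalently, $\sfZ^K_{\vec r}/(\sfZ^K_{12}\sfZ^K_{13})=\cL\sigma_\varnothing$. By \cite[Lem.~2.22]{AKL}, the cohomological partition function is obtained by putting $t_a=e^{\epsilon s_a}$, $w_i=e^{\epsilon c_1(w_i)}$ and letting $\epsilon\to0$. In this limit, each $\psi_n(\phi_\pm)$ tends to $-(s_2+s_3)/s_1$. Put $v=c_1(w_2/w_1)$. By \eqref{eq:L} and \eqref{eq:sigma}, we obtain
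\[
\frac{\sfZ_{\vec r}}{\sfZ_{12}\sfZ_{13}}=\sum_{n\in\Z}\bar e_n\Coef_{x^n}\Big(\frac{\theta(x)}{[x]}\Big)^{\frac{s_2+s_3}{s_1}},
\]
where, for $n\geq0$,
\[
\bar e_n=\prod_{i=1}^n\frac{v+(i-1)s_1-s_3}{v+is_1+s_2},\qquad\bar e_{-n}=\prod_{i=1}^n\frac{v-(i-1)s_1+s_2}{v-is_1-s_3}.
\]
For $s_1=s_2=s_3$ and $v=0$, we have $\bar e_0=1$, $\bar e_{\pm1}=-\frac12$, and $\bar e_n=0$ otherwise. By the Jacobi triple product identity, the sum equals
\[
-\frac12\Coef_{x^0}\theta(x)^2=\frac{1}{2\eta(q)^6}\sum_{n\in\Z+\frac12}q^{n^2}=\frac{\eta(q^4)^2}{\eta(q^2)\eta(q)^6}.
\]
Finally, $\sfZ_{12}$ and $\sfZ_{13}$ both specialize to $\prod_n(1-q^n)^{-4}$.
\end{proof}

We will use the following form of elliptic Lagrange interpolation. Let $d\geq1$, and let $x_1,\dots,x_d$ be distinct characters of $T$ with $\delta:=x_1\cdots x_d/\nu\neq1$. Then every $S\in\mathcal S_{d,\nu}$ satisfies
\begin{equation}\label{eq:lagrange}
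S(x)=\sum_{i=1}^dS(x_i)\,\frac{\theta(\delta x/x_i)}{\theta(\delta)}\prod_{j\neq i}\frac{\theta(x/x_j)}{\theta(x_i/x_j)}.
\end{equation}
Indeed, for $S=S_\xi$ and generic numerical values of the parameters, the difference of the two sides is a section of a degree $d$ line bundle on $\C^*/q^{\Z}$. It vanishes at $x_1,\dots,x_d$, so it is zero by Abel's theorem.

\begin{example}\label{ex:path}
For $\bA=(14,12,23)$, we have
\[
\Psi_{\bA,(k,l)}=\frac{\theta(t_1^kt_2^{1-l}t_4)}{\theta(t_2t_4)}\prod_{i=1}^k\frac{\theta(t_1^{i-2}/t_3)}{\theta(t_1^i)}\prod_{j=1}^l\frac{\theta(t_2^{j-2}/t_4)}{\theta(t_2^j)}.
\]
For $k=0$ or $l=0$, this is Theorem \ref{thm:folded}. For $l\geq1$, apply Theorem \ref{thm:exchange} to $A=14$, $B=12$ and $h=0$. By Proposition \ref{prop:crossed}, we have $\sfT_{14}^{j,l}\sfT_{23}^{l,0}=0$ for $j\leq l-2$. So $S(x)\sfT_{23}^{l,0}$ vanishes at $x=t_3t_1^i$ for $2\leq i\leq l$. Its value at $x=1$ is $\Psi_{\bA,(0,l)}$. The formula follows from \eqref{eq:lagrange} for these $l$ nodes, for which $\delta=t_2^{1-l}t_4$.
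\end{example}

\section{Modularity}

\subsection{Words}

A \emph{word} is a product $W=\sfT_{A_1}^{k_0,k_1}\cdots\sfT_{A_r}^{k_{r-1},k_r}$. We call the $k_i$ its \emph{heights}, and we call $W$ \emph{closed} if $k_0=k_r=0$. The index $\iota(W)$ is the sum of the indices of its letters, where
\[
\iota(\sfT_A^{h,l})=(h-l)^2s_A-(h+l)s_{\overline A}.
\]
The two sides of Proposition \ref{prop:crossed} have the same index.

Let $\Theta_\iota\subset\Bbbk\pq$ be the $\Z$-span of the theta quotients of index $\iota$. Then $\Theta_\iota\Theta_{\iota'}\subset\Theta_{\iota+\iota'}$. We say that $W$ is a \emph{$\Theta$-combination} of words $W_j$ if $W=\sum_jf_jW_j$ as operators, where the sum is finite and $f_j\in\Theta_{\iota(W)-\iota(W_j)}$.

\begin{lemma}\label{lem:interp}
In the setting of Theorem \ref{thm:exchange}, let $d=n_1+n_2\geq1$ with $n_1,n_2\geq0$. Suppose that $\delta=t_b^{l-n_2}t_c^{h-n_2}$ is nontrivial. Then each word in \eqref{eq:exchange} is a $\Theta$-combination of the words
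\[
\sfT_A^{h,j}\sfT_B^{j,l}\quad(0\leq j<n_1),\qquad\sfT_B^{h,j}\sfT_A^{j,l}\quad(0\leq j<n_2).
\]
The denominator of each coefficient is $\theta(\delta)$ times a product of factors $\theta(\chi)$, with $\chi$ a nontrivial monomial in $t_a,t_e$. For $d=0$, both words in \eqref{eq:exchange} equal $C_k$ and have the same index as $C_k$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lagrange} with the nodes $t_a^j$ for $j<n_1$ and $t_et_a^{d-j}$ for $j<n_2$. Their product is $t_a^{\binom d2}(t_at_e)^{n_2}=\nu\delta$. Since $t_bt_c=(t_at_e)^{-1}$, this gives relations with the stated denominators.

It remains to compare indices. Put $\omega(x)=d\,c_1(x)^2-2c_1(x)c_1(\nu)$. The coefficient of $S(x_i)$ in \eqref{eq:lagrange} is zero or a theta quotient of index $\omega(x)-\omega(x_i)$. The index of $C_k$ is
\[
\iota(C_k)=k(s_b+s_c-ds_a)\big(s_b+s_c+(k+1-d)s_a\big).
\]
Denote the two words in \eqref{eq:exchange} by $W_k$ and $W_k'$, and put $x_0=t_et_a^d$. Using $s_e=-s_a-s_b-s_c$, we compute
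\begin{align*}
\iota(C_k)+\omega(t_a^k)&=k\big((k-2h)s_as_b+(k-2l)s_as_c-s_e(s_b+s_c)\big)=\iota(W_k)-\iota(W_0),\\
\omega(x_0)&=(l-h)(s_b-s_c)(ds_a+s_e)=\iota(W_0')-\iota(W_0).
\end{align*}
Moreover, $\omega(x_0t_a^{-k})-\omega(x_0)$ is obtained from $\omega(t_a^k)$ by interchanging $s_b$ and $s_c$. Hence also $\iota(C_k)+\omega(x_0t_a^{-k})=\iota(W_k')-\iota(W_0)$. So all coefficients have the required index. The case $d=0$ follows from the same formulae and $S=1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $A\neq B$ and $0\leq l<k$. Suppose that $0\leq h<k$, or that $h=k$ and $B\neq\overline A$. Then $\sfT_A^{h,k}\sfT_B^{k,l}$ is a $\Theta$-combination of the words $\sfT_A^{h,j}\sfT_B^{j,l}$ and $\sfT_B^{h,j}\sfT_A^{j,l}$ with $j<k$.
\end{lemma}

\begin{proof}
If $B=\overline A$, use Proposition \ref{prop:crossed} and $h+l+1-k<k$. Otherwise use Lemma \ref{lem:interp}. The case $d=0$ is immediate. For $1\leq d\leq2k-1$, take $n_1=\min(d,k)$. Then $n_2<n_1\leq k$. We have $\delta\neq1$, because $\delta=1$ would force $h=l=n_2=n_1$.
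\end{proof}

\subsection{Bases of the Fock space}

Let $\sfT_{A,n}$ be the part of $\sfT_A(1)$ which lowers the degree by $n$. For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_n>0)$ of $k$, define words
\[
V_{A,\lambda}=\sfT_{A,-\lambda_1}\cdots\sfT_{A,-\lambda_n}\colon\cF_0\to\cF_k,\qquad
V^\dagger_{A,\lambda}=\sfT_{A,\lambda_n}\cdots\sfT_{A,\lambda_1}\colon\cF_k\to\cF_0.
\]
We identify maps $\cF_0\to\cF_k$ with vectors in $\cF_k$. We order partitions lexicographically and write $\lambda'$ for the transpose.

\begin{lemma}\label{lem:triangular}
Let $\lambda,\mu$ be partitions of $k$. The word $V^\dagger_{\overline A,\mu'}V_{A,\lambda}$ vanishes if $\mu'>\lambda'$. For $\mu=\lambda$, it equals $(-1)^k$ and has index $0$. In particular, the $V_{A,\lambda}$ form a basis of $\cF_k$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:crossed} reads $\sfT_{\overline A,m}\sfT_{A,j}=-\sfT_{A,j+1}\sfT_{\overline A,m-1}$. With $n=\lambda_1'$, it gives
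\[
\sfT_{\overline A,m}V_{A,\lambda}=(-1)^n\,\sfT_{A,1-\lambda_1}\cdots\sfT_{A,1-\lambda_n}\sfT_{\overline A,m-n}\big|_{\cF_0}.
\]
This vanishes for $m>n$. For $m=n$ it equals $(-1)^nV_{A,\tilde\lambda}$, where $\tilde\lambda$ is $\lambda$ without its first column. Here we deleted letters $\sfT^{0,0}=1$, which have index $0$, so the index is preserved. The first two claims follow by induction on the number of columns. The last follows because the rank of $\cF_k$ is the number of partitions of $k$.
\end{proof}

\begin{proposition}\label{prop:words}
Every closed word $W$ lies in $\Theta_{\iota(W)}$.
\end{proposition}

\begin{proof}
We use induction on the maximal height $k$. For $k=0$, we have $W=1$. Let $k\geq1$. An \emph{ascent of type $B$} is a word $\cF_0\to\cF_k$ whose leftmost letter is some $\sfT_B^{k,l}$ and all of whose heights, except the leftmost, are less than $k$. For example, $V_{B,\lambda}$ is an ascent of type $B$.

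We claim that, for every $A$, each ascent $U$ is a $\Theta$-combination of the $V_{A,\lambda}$. Suppose first that the type of $U$ is not $\overline A$. The closed word $V^\dagger_{\overline A,\mu'}U$ has height $k$ only once, between letters belonging to different planes. By Lemma \ref{lem:lower} and the induction hypothesis, the proposition holds for this word. For the same reason, it holds for $V^\dagger_{\overline A,\mu'}V_{A,\lambda}$. Write $U=\sum_\lambda f_\lambda V_{A,\lambda}$. By Lemma \ref{lem:triangular},
\[
(-1)^kf_\mu=V^\dagger_{\overline A,\mu'}U-\sum_{\lambda'>\mu'}f_\lambda\,V^\dagger_{\overline A,\mu'}V_{A,\lambda},\qquad\iota(V^\dagger_{\overline A,\mu'})=-\iota(V_{A,\mu}).
\]
Descending induction on $\mu'$ gives $f_\mu\in\Theta_{\iota(U)-\iota(V_{A,\mu})}$. If $U$ has type $\overline A$, we first express it by the $V_{B,\lambda}$ for some $B\neq A,\overline A$, and then express these by the $V_{A,\lambda}$. This proves the claim.

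Now let $W$ be a closed word of maximal height $k$. Cut it at the rightmost occurrence of $k$, so that $W=W'\,\sfT_A^{h,k}\,U$ with $h\leq k$ and $U$ an ascent. By the claim, we may assume that $U$ has type $B\neq A,\overline A$. Lemma \ref{lem:lower} then expresses $W$ as a $\Theta$-combination of closed words of height at most $k$ in which $k$ occurs fewer times. After finitely many steps, the induction hypothesis applies.
\end{proof}

\subsection{Denominators}

The algorithm above introduces many denominators. We now show that almost all of them cancel.

\begin{proposition}\label{prop:denom}
The matrix $\sfT_A^{k,l}\cdot\prod_{a\in A}\prod_{n=1}^l\theta(t_a^n)$ has entries in $R\pq$.
\end{proposition}

\begin{proof}
Since $R$ is factorial, we may fix a prime element $\pi$ and work over the local ring $R_{(\pi)}\pq$. We call a matrix \emph{regular} if its entries lie in this ring. Note that $\theta(\chi)/[\chi]$ is a unit. Also, $\pi$ can divide both $[\chi]$ and $[\chi']$, for nontrivial $\chi,\chi'$, only if $c_1(\chi)$ and $c_1(\chi')$ are proportional.

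For $A=\{a,b\}$, we have $X_{A,\lambda}^*/P=([t_a][t_b])^{-1}-t_A^{-1/2}K^*_{A,\lambda}$. Together with the description of $m_A(\lambda)$, this shows that all denominators in $\sfT_A$ are products of factors $[t_a^it_b^j]$. So we may assume that $\pi$ divides such a factor and, by symmetry, that $j\neq0$. Put $\overline A=\{c,e\}$ and $B=\{a,c\}$. Then $\theta(\chi)$ is a unit whenever $\chi$ is a nontrivial monomial in $t_a,t_c$ or in $t_a,t_e$, and whenever $\chi=t_b^nt_c^{\pm1}$. In particular, $\sfT_B$ is regular. The coefficients in Lemma \ref{lem:interp} are regular after multiplication by $\theta(\delta)$.

For $k\geq1$, we claim that the map
\begin{equation}\label{eq:inj}
(\sfT_B^{h,k})_{h<k}\colon\cF_k\to\bigoplus_{h<k}\cF_h
\end{equation}
has a regular left inverse. It suffices to show that it is injective over the residue field. There, $\sfT_B(1)$ is the translation $p_n\mapsto p_n-\alpha_n$, where $\alpha_n=([t_a^n][t_c^n])^{-1}\neq0$, followed by multiplication by a series with constant term $1$. So an element of the kernel is invariant under this translation. Being homogeneous, it is invariant under translation by $(\alpha_ny^n)_{n\leq k}$ for all scalars $y$. These vectors span, and the characteristic is zero. So the element is constant, hence zero.

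Put $\Delta_l=\prod_{n=1}^l\theta(t_b^n)$. We prove that $\Delta_l\sfT_A^{k,l}$ is regular, by induction on $l$ and then on $k$. The case $k=l=0$ is trivial. For $k=0$ and $l\geq1$, apply Lemma \ref{lem:interp} to $\sfT_A^{0,l}=\sfT_B^{0,0}\sfT_A^{0,l}$ with $n_2=0$. It expresses $\theta(t_b^l)\sfT_A^{0,l}$ by the words $\sfT_A^{0,j}\sfT_B^{j,l}$ with $j<l$, with regular coefficients. So the induction hypothesis applies.

For $k\geq1$, by \eqref{eq:inj} it suffices to show that $\Delta_l\sfT_B^{h,k}\sfT_A^{k,l}$ is regular for all $h<k$. There are three cases.
\begin{itemize}
\item If $l\geq1$, take $(n_1,n_2)=(l-1,h+1)$ in Lemma \ref{lem:interp}, so that $\delta=t_b^{l-h-1}t_c^{-1}$. The components of $\sfT_A$ which occur are $\sfT_A^{h,j}$ with $j<l$ and $\sfT_A^{j,l}$ with $j\leq h<k$.
\item If $l=0$ and $h\geq1$, take $(n_1,n_2)=(1,h-1)$, so that $\delta=t_b^{1-h}t_c$. The components of $\sfT_A$ which occur are $\sfT_A^{j,0}$ with $j\leq h<k$.
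\item If $l=h=0$, the word equals $C_k$, which is regular.
\end{itemize}
In the first two cases $\theta(\delta)$ is a unit, and the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (i) follows from \eqref{eq:vev} and Proposition \ref{prop:words}.

Let $f$ be the product in (ii). By (i), it is a meromorphic Jacobi form of weight $-2\sum_ik_i$, and $f=f_0/\prod_j\theta(\chi_j)$ for some weak Jacobi form $f_0$ and nontrivial characters $\chi_j$. So every component of its polar divisor has the form $\ell(z)=m\tau+n$, where $\ell$ is a nonzero integral linear form and $m,n\in\Z$. The polar divisor is invariant under $\mathrm{SL}(2,\Z)$. If it is nonempty, it therefore has a component with $m=0$.

Fix a point $z_0$ with $\ell(z_0)=n$. For $z$ near $z_0$ and small $|q|$, we have $f=f_1/\prod_j[\chi_j]$, with $f_1$ holomorphic in $(q,z)$. By \eqref{eq:vev} and Proposition \ref{prop:denom}, we have $f\in R\pq$. So each Taylor coefficient of $f_1$ in $q$ vanishes along $\ell(z)=n$ to at least the same order as $\prod_j[\chi_j]$. Then so does $f_1$, and $f$ has no pole along this component. This contradiction shows that $f$ is holomorphic. As $f\in R\pq$, it is a weak Jacobi form. \qed

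\subsection{Cohomological invariants}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
Put $t_a=e^{s_a}$ and $y_i=e^{u_i}$. With $B_{2g}$ the Bernoulli numbers, we have
\[
\theta(e^s)=s\exp\Big(\sum_{g\geq1}\frac{B_{2g}}{2g\,(2g)!}E_{2g}s^{2g}\Big)=s\exp\Big(\frac{E_2s^2}{24}+\cdots\Big).
\]
So for $f\in\Theta_\iota$, the part of degree $n$ in $s$ lies in $\C(s)\otimes\mathrm{QM}_n$, and $24\,\partial f/\partial E_2=\iota f$. The derivative $\partial/\partial u_i$ acts on $\prod_jQ_j^{k_j}$ by $k_{i-1}-k_i$. Hence Theorem \ref{thm:main} gives
\begin{equation}\label{eq:heat}
24\frac{\partial\Psi_{\bA}}{\partial E_2}=\sum_{i=1}^r\Big(s_{A_i}\frac{\partial^2}{\partial u_i^2}+\Big(\sum_{j>i}s_{\overline{A_j}}-\sum_{j<i}s_{\overline{A_j}}\Big)\frac{\partial}{\partial u_i}\Big)\Psi_{\bA}.
\end{equation}

The perturbative factors in \eqref{eq:Psi} are
\[
\Exp\Big(-\kappa_{A_iA_j}\frac{y_j}{y_i}\Big)=\Big(1-\frac{y_j}{y_i}\Big)^{\kappa^{(0)}_{ij}}\exp\Big(-\sum_{g\geq1}\kappa_{ij}^{(2g)}\operatorname{Li}_{1-2g}\Big(\frac{y_j}{y_i}\Big)\Big).
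\]
Write $\Psi_{\bA}=\prod_{i<j}(1-y_j/y_i)^{\kappa_{ij}^{(0)}}\sum_n\Psi^{(n)}$, with $\Psi^{(n)}$ of degree $n$ in $s$. Each $Q$-coefficient of $\Psi^{(n)}$ lies in $\C(s)\otimes\mathrm{QM}_n$. By \eqref{eq:factor} and the last display, each $q$-coefficient of $\Psi^{(n)}$ is a polynomial of degree at most $n$ in the $(1-y_j/y_i)^{-1}$. As $\mathrm{QM}_n$ is finite-dimensional, $\Psi^{(n)}$ is a finite sum of products of such polynomials with elements of $\mathrm{QM}_n$.

Now expand $\Psi^{(n)}$ into homogeneous parts in $u$. These have degree at least $-n$. The leading term of $\operatorname{Li}_{1-2g}(e^u)$ is $(2g-1)!\,u^{-2g}$. Together with the limit \cite[Lem.~2.22]{AKL}, applied to each factor of \eqref{eq:factor}, this shows that the part of degree $-n$ is $\Xi_n$. Hence $\Xi_n\in\C(s,u)\otimes\mathrm{QM}_n$. The differential equation follows by taking the parts of lowest degree in $u$ in \eqref{eq:heat}, in each degree in $s$. The first order terms do not contribute to these parts.
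\end{proof}

\begin{thebibliography}{BFGLP}

\bibitem[AKL]{AKL} N.~Arbesfeld, M.~Kool and W.~Lim, \emph{The geometry of Nekrasov's gauge origami theory}, arXiv:2602.00984.

\bibitem[BFGLP]{BFGLP} M.~Bill\`o, M.~Frau, L.~Gallot, A.~Lerda and I.~Pesando, \emph{Modular anomaly equation, heat kernel and S-duality in $N=2$ theories}, JHEP 11 (2013) 123.

\bibitem[FL]{FL} V.~A.~Fateev and A.~V.~Litvinov, \emph{On AGT conjecture}, JHEP 02 (2010) 014.

\bibitem[GN]{GN} A.~Grekov and N.~Nekrasov, \emph{Elliptic Calogero--Moser system, crossed and folded instantons, and bilinear identities}, arXiv:2310.04571.

\bibitem[HIKLV]{HIKLV} B.~Haghighat, A.~Iqbal, C.~Koz\c{c}az, G.~Lockhart and C.~Vafa, \emph{M-strings}, Comm. Math. Phys. 334 (2015), arXiv:1305.6322.

\bibitem[KN]{KN} T.~Kimura and G.~Noshita, \emph{Gauge origami and quiver W-algebras}, arXiv:2310.08545.

\bibitem[KP]{KP} T.~Kimura and V.~Pestun, \emph{Quiver W-algebras}, Lett. Math. Phys. 108 (2018).

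\bibitem[LP]{LP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[Nek1]{Nek1} N.~Nekrasov, \emph{BPS/CFT correspondence II: instantons at crossroads, moduli and compactness theorem}, arXiv:1608.07272.

\bibitem[Nek2]{Nek2} N.~Nekrasov, \emph{BPS/CFT correspondence III: gauge origami partition function and $qq$-characters}, Comm. Math. Phys. 358 (2018).

\bibitem[OT]{OT} J.~Oh and R.~P.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[Pog]{Pog} R.~Poghossian, \emph{Recursion relations in CFT and $N=2$ SYM theory}, JHEP 12 (2009) 038.

\end{thebibliography}

\end{document}
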